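# A short proof of the finite-size scaling law for density dependent Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Szczegot found the first two terms of the probability that a density dependent Markov chain stays in a polytope when its fluid limit touches the boundary. We give a short proof under weaker hypotheses. A single explicit coupling replaces the whole chain by a Gaussian process. No Hungarian construction or Berry–Esseen theorem is needed. We also correct the printed formula in the case of several tangencies.

## 1. The theorem

Let $D\subset\mathbb R^d$ be a polytope with nonempty interior $D^\circ$, given by finitely many constraints $\nu\cdot x\ge b$. For each $n$, let $(Z_k)_{k\ge0}$ be a process in $\mathbb R^d$, and let
$$\tau=\min\{k: Z_k\notin nD^\circ\}.$$
Fix $T>0$, $r\in\mathbb R$, $v\in\mathbb R^d$, $\varepsilon\in[0,\frac12)$ and a covariance matrix $Q_0$. Constants in $O(\cdot)$ are deterministic and independent of $n$ and of time. Inequalities between vectors are coordinatewise. We assume the following.

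**(A) Fluid limit.** The map $F:D\to\mathbb R^d$ has a Lipschitz derivative $F'$, and $G$ is a Lipschitz map from $D$ to the positive semidefinite matrices. A path $y:[0,T]\to D$ solves $y'=F(y)$ and lies in $D^\circ$ except at times $0<\theta_1<\dots<\theta_N<T$. At $\theta_i$ exactly one constraint $\nu_i\cdot x\ge b_i$ is tight, and
$$\nu_i\cdot y'(\theta_i)=0,\qquad f_i:=\nu_i\cdot y''(\theta_i)>0 .$$

**(B) Increments.** We have $Z_{k+1}-Z_k=O(1)$. For $k<\tau$, the conditional mean and covariance of this increment given $Z_0,\dots,Z_k$ are
$$F(Z_k/n)+O(n^{\varepsilon-1})\quad\text{and}\quad G(Z_k/n)+O(n^{-1/2}).$$

**(C) Initial state.** Each moment of $U=(Z_0-ny(0))/\sqrt n$ is bounded in $n$, and $\mathbb EU=rv+O(n^{-1/2})$. There is a centred Gaussian vector $\zeta$ with covariance $Q_0+O(n^{-1/2})$ such that
$$\mathbb P\big(J(U-\mathbb EU)\le x\big)=\mathbb P(J\zeta\le x)+O(n^{-1/2}),$$
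uniformly over $N\times d$ matrices $J$ and $x\in\mathbb R^N$.

Let $B(t)$ solve $B'=F'(y)B$ with $B(0)=I$, and set
$$R(t)=\int_0^tB(s)^{-1}G(y(s))B(s)^{-\top}ds,\qquad \ell_i=B(\theta_i)^\top\nu_i,\qquad g_i=\nu_i^\top G(y(\theta_i))\nu_i,$$
$$\Sigma_{ij}=\ell_i^\top\big(Q_0+R(\theta_i\wedge\theta_j)\big)\ell_j,\qquad \Gamma_i=\ell_i\cdot v,\qquad \Lambda_i=f_i^{-1/3}g_i^{2/3}.$$
Write $\Phi_\Sigma$ for the distribution function of $\mathcal N(0,\Sigma)$. For a two-sided standard Brownian motion $\beta$, let
$$\Omega=\mathbb E\max_{s\in\mathbb R}\big(\beta_s-s^2/2\big).$$

**Theorem 1.** *Assume (A)–(C) and that $\Sigma$ is nonsingular. For every $\eta<1/4$,*
$$\mathbb P(\tau>nT)=\Phi_\Sigma(r\Gamma)-\Omega\,n^{-1/6}\,\Lambda\cdot\nabla\Phi_\Sigma(r\Gamma)+O\big(n^{-\eta}+n^{\varepsilon-1/2}\big).$$

This contains Szczegot's main theorem [S, Theorem 1.1], with its full range $\eta<\frac14\wedge(\frac12-\varepsilon)$, subject to one necessary correction. The formula printed there has $\Phi_I(\Sigma^{-1/2}x)$ in place of $\Phi_\Sigma(x)$. The two agree when $\Sigma$ is diagonal, in particular when $N=1$, but the printed form is false in general. Section 5 checks the hypotheses and gives a counterexample.

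### Previous work

Corrections governed by $\Omega$ go back to Daniels [D] and Barbour [Ba]. For iterative decoding, the expansion was conjectured by Amraoui, Montanari, Richardson and Urbanke [AMRU]. Dembo and Montanari [DM] proved it for one chain, with $N=1$ and $\eta<5/26$.

The only proof of the general theorem that I know is in [S]. It extends the kernel beyond $D$, analyses the perturbed differential equations and their discretisations, and then makes four approximations:

1. a coupling to the chain with the limiting kernel;
2. a coupling to a linear recursion with independent inputs;
3. Sakhanenko's version of the Hungarian construction, near the times $\theta_i$;
4. a multivariate Berry–Esseen theorem, away from those times.

### What is new

Lemma 2 replaces all four approximations. It couples a continuous vector martingale to a Gaussian process by an explicit density, with error of the order of the square root of the discrepancy between their brackets. We linearise only around $y$ and only up to the exit time, so no kernel is extended and no perturbed trajectory appears.

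The outside tools are Itô's formula, the continuity of martingales in a Brownian filtration, and the Doob and Burkholder–Davis–Gundy (BDG) inequalities [K]. The proof uses only two conditional moments of the bounded increments. The Markov property and the total variation hypothesis of [S] are therefore unnecessary.

Here Lemma 2 gives error $n^{1/4+o(1)}$ in every dimension, the rate that Skorokhod embedding gives in dimension one. See [P] for the weaker rates obtained from earlier couplings of vector martingales. I have not found the lemma in the literature, but the ideas used below have precedents:

- Smoothing a martingale by a Gaussian of complementary variance is standard in martingale central limit theory [Bo].
- Building a coupling from an intertwining relation is due to Diaconis and Fill [DF].
- Interpolation in a Brownian filtration is used by Bass [Bs] and by Eldan, Mikulincer and Zhai [EMZ].
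- The windows and Taylor expansion of Section 4 follow [DM, S], but are now applied to an exactly Gaussian process.

## 2. The coupling

**Lemma 2.** *Let $(M_t)_{0\le t\le m}$, with $m$ an integer, be a continuous $(\mathcal F_t)$-martingale in $\mathbb R^d$ with $M_0=0$ and matrix bracket $V_t$. Let $S$ be a continuous centred Gaussian process with independent increments, $S_0=0$ and $\operatorname{Cov}S_t=\Pi_t$. Suppose that a constant $a>0$ and a stopping time $\sigma\le m$ satisfy*
$$\|V_t-\Pi_t\|\le a\qquad\text{for } t\le\sigma$$
*in operator norm. Then $S$ can be realised on an extension of the probability space, independently of $\mathcal F_0$, so that*
$$\big\|(M_k-S_k)\mathbf 1_{k\le\sigma}\big\|_p\le c_{p,d}\sqrt a\qquad(k=0,\dots,m;\ 1\le p<\infty).$$

*Proof.* Stop $M$, and hence $V$, at $\sigma$. Put
$$C_t=2aI+\Pi_t-V_t .$$
Then $C_t\preceq3aI$ for $t\le\sigma$. Since $\Pi$ is increasing, $C_t\succeq aI$ for all $t$.

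Let $\varphi_k$ be the density of $\mathcal N(M_k,C_k)$, and let $\psi_k$ be the convolution of $\varphi_{k-1}$ with $\mathcal N(0,\Pi_k-\Pi_{k-1})$. These random densities are strictly positive. Their Fourier transforms are $e_k\mathcal E_k$ and $e_k\mathcal E_{k-1}$ respectively, where
$$e_k(\lambda)=\exp\big(-\tfrac12\lambda^\top(2aI+\Pi_k)\lambda\big),\qquad \mathcal E_t(\lambda)=\exp\big(i\lambda\cdot M_t+\tfrac12\lambda^\top V_t\lambda\big).$$
The factor $e_k$ is deterministic. The process $\mathcal E(\lambda)$ is bounded, so it is a martingale by Itô's formula. Both transforms are bounded in modulus by $e^{-a|\lambda|^2/2}$, so Fourier inversion and Fubini's theorem give
$$\mathbb E[\varphi_k(x)\mid\mathcal F_{k-1}]=\psi_k(x)\qquad(x\in\mathbb R^d).\tag{1}$$

On a second probability space, with measure $\gamma$, take $S$ and an independent $\chi\sim\mathcal N(0,2aI)$. Put $\hat S=\chi+S$. On the product of the two spaces define
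$$L_k=\prod_{j=1}^k\frac{\varphi_j(\hat S_j)}{\psi_j(\hat S_j)},\qquad L_0=1.$$
These weights have two properties.

(i) *Fix a point of the second space. Then $(L_k)$ is an $(\mathcal F_k)$-martingale.* This follows from (1).

(ii) *Fix a point of the first space. Then $L_k\gamma$ is a probability measure under which $\hat S_k$ has density $\varphi_k$.* This is clear for $k=0$. Suppose it holds for $k-1$. The weight $L_{k-1}$ does not involve the independent increment $S_k-S_{k-1}$, so $\hat S_k$ has density $\psi_k$ under $L_{k-1}\gamma$. The next factor changes this density to $\varphi_k$.

Give the product space the measure $L_m\cdot(\mathbb P\otimes\gamma)$. By (ii), its first marginal is $\mathbb P$. By (i), $\mathbb E[L_m\mid\mathcal F_0]=1$, so $(\chi,S)$ keeps its law and is independent of $\mathcal F_0$. Since $\{k\le\sigma\}\in\mathcal F_k$, properties (i) and (ii) in turn give
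$$\iint L_m\mathbf 1_{k\le\sigma}|\hat S_k-M_k|^p\,d\mathbb P\,d\gamma
=\iint L_k\mathbf 1_{k\le\sigma}|\hat S_k-M_k|^p\,d\gamma\,d\mathbb P
=\mathbb E\Big[\mathbf 1_{k\le\sigma}\int|x-M_k|^p\varphi_k(x)\,dx\Big].$$
This is $O(a^{p/2})$, because $C_k\preceq3aI$ on $\{k\le\sigma\}$. Finally, $\|\hat S_k-S_k\|_p=\|\chi\|_p=O(\sqrt a)$. ∎

## 3. Gaussian approximation up to the exit time

Fix $\alpha\in(0,\frac1{12})$, take $n$ large, and put
$$m=\lfloor nT\rfloor,\qquad \kappa=n^\alpha,\qquad \delta=\kappa^3n^{-1/4}+n^{\varepsilon-1/2}.$$
Since $\alpha$ can be arbitrarily small, it suffices to prove Theorem 1 with error $O(\delta)$.

We write *w.h.p.* for "with probability $1-O(1/n)$". Markov's inequality and a union bound give the following rule.

> $(*)$ If $O(n)$ random variables satisfy $\|X_j\|_p\le c_p\,x_n$ for every finite $p$, then w.h.p. $\max_j|X_j|\le\kappa x_n$.

Let $Y$ be the continuous centred Gaussian process on $[0,T]$ with independent increments and $\operatorname{Cov}Y(t)=R(t)$. By (A), the functions $y''$, $B'$, $B^{-1}$ and $R'$ are Lipschitz on $[0,T]$.

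**Proposition 3.** *There is a coupling in which $Y$ is independent of $U$ and, w.h.p., for all $k\le\tau\wedge m$ and $t=k/n$,*
$$Z_k/\sqrt n=\sqrt n\,y(t)+B(t)\big(U+Y(t)\big)+O(\delta).\tag{2}$$

*Proof.* Take a real Brownian motion independent of $Z_0$. Generate $Z_k$ from its conditional law given $Z_0,\dots,Z_{k-1}$, using the Brownian increment over $[k-1,k]$ as the source of randomness. Let $(\mathcal F_t)$ be the completed filtration generated by $Z_0$ and this Brownian motion. All its martingales have continuous versions. Set
$$\xi_k=Z_k-\mathbb E[Z_k\mid\mathcal F_{k-1}],\qquad M_k=\sum_{j=1}^{k\wedge\tau}B(j/n)^{-1}\xi_j,$$
and interpolate by $M_t=\mathbb E[M_m\mid\mathcal F_t]$. Then $M$ is a continuous martingale, and $M_t-M_{k-1}=O(1)$ for $t\in[k-1,k]$.

*Linearisation.* Let $u_k=Z_k-ny(k/n)$. For $k<\tau\wedge m$, assumption (B) and Taylor's formula in the convex set $D$ give
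$$u_{k+1}=\big(I+n^{-1}F'(y(k/n))\big)u_k+\xi_{k+1}+O\big(n^{\varepsilon-1}+n^{-2}|u_k|^2\big).$$
Also $B(\frac{k+1}n)^{-1}\big(I+n^{-1}F'(y(\frac kn))\big)=B(\frac kn)^{-1}+O(n^{-2})$. Multiply the recursion by $B(\frac{k+1}n)^{-1}$ and sum, using $|u_k|\le1+|u_k|^2$. For $k\le\tau\wedge m$ we obtain
$$B(k/n)^{-1}u_k=u_0+M_k+O\Big(n^\varepsilon+n^{-1}\max_{j<k}|u_j|^2\Big).\tag{3}$$

By (C), BDG and $(*)$, w.h.p. $|u_0|+\max_k|M_k|\le\kappa\sqrt n$. On this event, induction in (3) gives
$$|u_k|\le2\kappa\sqrt n\,\max_t\|B(t)\|\qquad(k\le\tau\wedge m).\tag{4}$$
Indeed, if (4) holds before time $k$, then the error in (3) is $O(n^\varepsilon+\kappa^2)$, which is less than $\kappa\sqrt n$. This also shows that the error in (3) is $O(\delta\sqrt n)$.

*The bracket.* Let $V$ be the bracket of $M$. BDG on $[k-1,k]$ gives $\|V_k-V_{k-1}\|_p\le c_p$. The discrete BDG inequality and $(*)$ then show that w.h.p., for all $k\le m$,
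$$V_k=\sum_{j\le k}\mathbb E[V_j-V_{j-1}\mid\mathcal F_{j-1}]+O(\kappa\sqrt n).$$
The $j$th summand is the conditional covariance of $M_j-M_{j-1}$. For $j\le\tau\wedge m$ it equals $R'(j/n)+O(\kappa/\sqrt n)$, by (B) and (4). Sum these estimates, and use the monotonicity of $V$ between integer times. We find that w.h.p.
$$\|V_t-nR(t/n)\|=O(\kappa\sqrt n)\qquad\text{for all real }t\le\tau\wedge m.\tag{5}$$

*The coupling.* Apply Lemma 2 with $S_t=\sqrt n\,Y(t/n)$, $a=\kappa^2\sqrt n$ and
$$\sigma=\tau\wedge m\wedge\inf\{t:\|V_t-nR(t/n)\|\ge a\}.$$
By (5), w.h.p. $\sigma=\tau\wedge m$. So by $(*)$, w.h.p. $|M_k-S_k|\le\kappa^2n^{1/4}$ for all $k\le\tau\wedge m$. Substituting in (3) gives (2). Since $U$ is $\mathcal F_0$-measurable, it is independent of $Y$. ∎

## 4. Proof of Theorem 1

**Step 1: reduction to $N$ minima.** Put $w=\kappa n^{-1/4}$ and consider the disjoint windows $I_i=[\theta_i-w,\theta_i+w]$. By Proposition 3, Doob's inequality and $(*)$, the following hold w.h.p.:

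- the approximation (2);
- the bound $|U|+\max_t|Y(t)|\le\kappa$;
- the oscillation of $Y$ on every interval of length $1/n$ is $O(\kappa/\sqrt n)$.

Work on this event. For a constraint $\nu\cdot x\ge b$ and a time $t=k/n$ with $k\le\tau\wedge m$, consider the slack $(\nu\cdot Z_k-nb)/\sqrt n$.

Suppose first that $t$ lies in no window $I_i$ for which this constraint is tight at $\theta_i$. Then (A) gives $\nu\cdot y(t)-b\ge cw^2$ for a constant $c>0$. By (2), the slack is at least $c\kappa^2-O(\kappa)>0$.

Otherwise $t\in I_i$ and $(\nu,b)=(\nu_i,b_i)$ for some $i$. By (2), the slack is then
$$\tfrac12\sqrt n f_i(t-\theta_i)^2+\ell_i\cdot\big(U+Y(t)\big)+O\big(\sqrt n\,w^3+\kappa w+\delta\big).$$
The error is $O(\delta)$. Let $K_i$ be the minimum of the main term over all real $t\in I_i$. It differs by $O(\kappa/\sqrt n)$ from the minimum over the points $k/n\in I_i$.

If $\tau>m$, all slacks are positive, so every $K_i\ge-O(\delta)$. If $\tau\le m$, some slack is nonpositive at $k=\tau$, so some $K_i\le O(\delta)$. Hence, for a constant $C$,
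$$\mathbb P(K\ge C\delta\mathbf 1)-O(1/n)\le\mathbb P(\tau>m)\le\mathbb P(K\ge-C\delta\mathbf 1)+O(1/n).\tag{6}$$

**Step 2: conditioning on the windows.** Write $K_i=\ell_i\cdot(U+Y(\theta_i))-\Delta_i$, where
$$\Delta_i=\max_{|s|\le w}\Big\{\ell_i\cdot\big(Y(\theta_i)-Y(\theta_i+s)\big)-\tfrac12\sqrt nf_is^2\Big\}\ge0.$$
Dropping the parabola and applying Doob's inequality gives $\mathbb E|\Delta|^2=O(w)$.

Condition on $Y$ and apply (C) to the matrix with rows $-\ell_i^\top$. At a cost $O(n^{-1/2})$ in (6), this replaces $U$ by $\mathbb EU+\zeta$, with $\zeta$ independent of $Y$.

The vector $\big(\ell_i\cdot(\zeta+Y(\theta_i))\big)_{i\le N}$ is centred Gaussian with covariance $\Sigma+O(n^{-1/2})$. Write it as $X+H$, where $H$ is the contribution of the increments of $Y$ inside $\bigcup_jI_j$. The vector $X$ depends only on $\zeta$ and the remaining increments. So $X$ is centred Gaussian and independent of $(H,\Delta)$, and
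$$\mathbb EH=0,\qquad\mathbb E|H|^2=O(w),\qquad\Sigma_n:=\operatorname{Cov}X=\Sigma+O(w).$$
Conditioning on $(H,\Delta)$ shows that both bounds in (6) have the form
$$\mathbb E\,\Phi_{\Sigma_n}\big(r\Gamma+H-\Delta+O(\delta)\big)+O(n^{-1/2}).$$

The function $(A,x)\mapsto\Phi_A(x)$ has bounded first and second derivatives for $x\in\mathbb R^N$ and covariances $A$ near the nonsingular matrix $\Sigma$. Indeed, each derivative is bounded by the $L^1$ norm of the corresponding derivative of the Gaussian density. Since $w\le\delta$, Taylor's formula gives
$$\mathbb P(\tau>m)=\Phi_\Sigma(r\Gamma)-\mathbb E\Delta\cdot\nabla\Phi_\Sigma(r\Gamma)+O(\delta).\tag{7}$$

**Step 3: the mean of $\Delta_i$.** The process $s\mapsto\ell_i\cdot(Y(\theta_i)-Y(\theta_i+s))$ has the law of $\int_0^s\sqrt{g(u)}\,d\beta_u$, where
$$g(u)=\ell_i^\top R'(\theta_i+u)\ell_i=g_i+O(|u|).$$
For $|u|\le w$ we have $(\sqrt{g(u)}-\sqrt{g_i})^2\le|g(u)-g_i|=O(w)$. By Doob's inequality on each side of $0$, replacing the integral by $\sqrt{g_i}\,\beta_s$ changes $\mathbb E\Delta_i$ by $O(w)$.

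Next remove the restriction $|s|\le w$. Outside this range $s^2\ge w|s|$, so the expected maximum increases by at most
$$2\,\mathbb E\sup_{s\ge0}\Big(\sqrt{g_i}\,\beta_s-\tfrac12\sqrt nf_iws\Big)=\frac{2g_i}{\sqrt nf_iw}=O(n^{-1/4}).$$
Here we used the exponential law of the supremum of Brownian motion with negative linear drift. The same comparison shows that $\Omega<\infty$. Brownian scaling now gives
$$\mathbb E\Delta_i=\mathbb E\max_{s\in\mathbb R}\Big(\sqrt{g_i}\,\beta_s-\tfrac12\sqrt nf_is^2\Big)+O(\delta)=\Omega\Lambda_in^{-1/6}+O(\delta),$$
which also holds when $g_i=0$. Substituting in (7) proves Theorem 1. ∎

## 5. Comparison with the statement in [S]

**Hypotheses.** In [S], $Z$ is a Markov chain with bounded jumps. Its kernel at $z\in nD^\circ$ is within $O(n^{\varepsilon-1})$, in total variation, of a smooth kernel $W(\cdot\mid z/n)$ with bounded jumps, mean $F$ and covariance $G$.

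- Smoothness is used there, from the start of Section 2, to make $F$, $F'$ and $G$ Lipschitz. Together with the tangency conditions, this gives (A).
- The total variation bound gives (B). A negative $\varepsilon$ can be replaced by $0$ without changing the range of $\eta$.
- The initial state has mean $ny_\rho+O(1)$, where $\rho=rn^{-1/2}$, and sub-Gaussian tails on the scale $\sqrt n$. It satisfies the comparison in (C) with covariance $Q_\rho$. Since $y_\rho$ has a bounded second derivative and $Q_\rho$ is Lipschitz, (C) holds with $v=\frac{d}{d\rho}y_\rho|_{\rho=0}$.

**Constants.** The linear differential equations in [S] have the solutions
$$\mathbb B_s(t)=B(t)B(s)^{-1},\qquad \mathbb Q(t)=B(t)\big(Q_0+R(t)\big)B(t)^\top.$$
So $\Sigma$, $\Gamma$ and $\Lambda$ are the same there as here.

Groeneboom ([G1, Theorem 3.1]; see [G2, Section 2]) showed that $\max_{s\ge0}(\beta_s-s^2/2)$ has distribution function
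$$\mathcal K(z)=\frac12\int_{-\infty}^\infty\frac{\mathrm{Ai}(iu)\mathrm{Bi}(iu+2^{1/3}z)-\mathrm{Bi}(iu)\mathrm{Ai}(iu+2^{1/3}z)}{\mathrm{Ai}(iu)}\,du,\qquad z>0 .$$
The two sides of $\beta$ are independent, so $\Omega=\int_0^\infty(1-\mathcal K(z)^2)\,dz$. This is the definition in [S]. Groeneboom's formula is needed only for this identification.

**The correction.** The map $\Sigma^{-1/2}$ need not send orthants to orthants, so $\Phi_\Sigma(x)$ and $\Phi_I(\Sigma^{-1/2}x)$ can differ. For an example within the hypotheses of [S], take
$$D=[-1,4]\times[0,2],\qquad T=3,\qquad h(t)=(t-1)^2(t-2)^2/100 .$$
Let the chain on $\mathbb Z^2$ start at $(0,\lceil n(h(0)+\rho)\rceil)$. From $z\in nD$, let it jump by $(1,\pm1)$ with probability $(1\pm h'(z_1/n))/2$. This is well defined because $|h'|\le0.6$ on $[-1,4]$.

The path $y(t)=(t,h(t))$ touches the boundary at $\theta_1=1$ and $\theta_2=2$, and
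$$\Sigma_{ij}=\int_0^{i\wedge j}\big(1-h'(t)^2\big)\,dt .$$
This matrix is nonsingular, with correlation $c\in(0,1)$. At $r=0$, Theorem 1 gives the limit
$$\Phi_\Sigma(0)=\frac14+\frac{\arcsin c}{2\pi}>\frac14,$$
whereas the printed formula gives $\frac14$. The form with $\Phi_\Sigma$ appears to be the intended one, since [S] uses it in the remark immediately after Theorem 1.1.
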